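\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,dsfont}

\newcommand{\1}{\mathds{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\be}{\bm{\beta}}
\newcommand{\si}{\bm{\sigma}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Dirac's vacuum in strong fields]{The Pauli-Villars-regulated Dirac vacuum in strong electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the time-independent Maxwell equations in the Pauli-Villars-regulated Dirac vacuum, for external charges and currents which may be strong enough to create pairs. Gravejat, Hainzl, Lewin and S\'er\'e treated sources which are small on the scale of the electron mass. We only need them to be small on the scale of the cut-off mass, so that every source of finite energy is allowed once the cut-off is large. The solutions come from a max-min principle and may have partially filled zero modes. The range is optimal up to a constant: the max-min principle fails at the scale of the cut-off, while the saddle point of the small-field theory is already lost at the scale of the electron mass.
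\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A static charge density $\rho_\ext$ and a divergence-free current $j_\ext$ polarize the Dirac sea. The charge and the current induced in the sea act in turn as sources, so that the four-potential $\bm A=(V,A)$ solves the nonlinear Maxwell equations
\begin{equation}\label{eq:Maxwell}
\begin{cases}
-\Delta V=4\pi e\,(\rho_{\rm vac}+\rho_\ext),\\
-\Delta A=4\pi e\,(j_{\rm vac}+j_\ext),\\
\div A=0.
\end{cases}
\end{equation}
Here $e>0$ is the bare charge. These are the Euler-Lagrange equations of the action
\begin{equation}\label{eq:action}
\mathscr L(\bm A)=\frac1{8\pi}\int_{\R^3}\big(|\nabla V|^2-|\curl A|^2\big)-e\int_{\R^3}(\rho_\ext V-j_\ext\cdot A)-\cF(e\bm A),
\end{equation}
in which $\cF$ is the energy of the sea. The method of Pauli and Villars~\cite{PV} makes $\cF$ finite by adding to the electron, of mass $m_0$, two fictitious species of masses $m_2>m_1>m_0$. The mass $m_1$ is the ultraviolet cut-off.

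Gravejat, Hainzl, Lewin and S\'er\'e~\cite{GHLS} defined $\cF$ for all fields of finite energy. Their main result \cite[Thm.~2.4]{GHLS} provides a solution to~\eqref{eq:Maxwell}, which is a saddle point of $\mathscr L$, when the classical field $\bm F_\ext=(E_\ext,B_\ext)$ of the sources satisfies
\begin{equation}\label{eq:old}
e\,\|\bm F_\ext\|_{L^2}\le r\sqrt{m_0}.
\end{equation}
The small constant $r$ depends on an upper bound for $e$ and on the regularization. Condition~\eqref{eq:old} keeps the spectrum of the Dirac operator away from zero, and thereby excludes pair creation. Whether the construction can be carried out in large external fields was stated as an open question by Lewin~\cite[Sec.~4]{Lewin}.

In this paper we determine how far the construction extends. Our main result (Theorem~\ref{thm:main}) gives a solution as soon as
\begin{equation}\label{eq:new}
\boxed{e\,\|\bm F_\ext\|_{L^2}\le r\sqrt{m_1},}
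\end{equation}
where $r$ depends only on an upper bound for $e$. The electron mass no longer appears, and~\eqref{eq:new} may be read as a lower bound on the cut-off for an arbitrary source. For a uniformly charged nucleus of charge $Z$ and radius $a$, it says that $m_1a\gtrsim(Ze^2)^2$, whereas~\eqref{eq:old} requires $m_0a\gtrsim(Ze^2)^2$. The solution is found by minimizing $\mathscr L$ over $V$ and then maximizing over $A$. Zero modes of the electron may be partially filled.

Theorem~\ref{thm:sharp} shows, for small $e$, that neither the form nor the range of this statement can be improved. For some sources of size $O(\sqrt{m_0})$ there is no saddle point, the max-min point is not unique, and partial filling is unavoidable. For some sources of size $O(\sqrt{m_1})$ the max-min principle produces no solution at all. We do not decide whether, for fixed masses, sources beyond~\eqref{eq:new} always admit solutions of some other kind.

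The proof rests on two estimates which are uniform in $m_0$ (Theorem~\ref{thm:bounds}). Up to small errors, $\cF$ is concave in $V$ and non-negative when $V=0$. Both are obtained by cutting the energies at a scale $\kappa\ll m_1$. Above $\kappa$ perturbation theory applies. Below $\kappa$ we use positivity properties, and the resulting error is absorbed by the logarithmic screening due to the energies between $\kappa$ and $m_1$.

Without magnetic fields and with a sharp cut-off, Hainzl, Lewin and S\'er\'e~\cite{HLS} constructed the polarized vacuum for all sources. We borrow from that work the use of convexity in the electrostatic variable and the notion of solution with partially filled zero modes. The later studies of the Pauli-Villars model~\cite{GLS,Morellini,BM} concern slowly varying fields and positive temperature. To our knowledge, condition~\eqref{eq:old} has not been relaxed in the literature. Our magnetic estimate starts from the reduction to the Pauli operator used in~\cite{GLS}, and sums over scales in the manner of Dorronsoro~\cite{Dor}. It is akin to the diamagnetic bound on fermion determinants~\cite{BFS,Fry}, which we do not use.

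\section{Main results}

\subsection{Dirac operators and densities}

We set $\hbar=c=1$ and $p=-i\nabla$, and we use the unitary Fourier transform. From now on the charge is absorbed in the potential: $u=(V,A)$ stands for $e\bm A$. We work in the Hilbert space
$$X=\big\{u=(V,A)\in L^6(\R^3,\R^4):\ \nabla u\in L^2,\ \div A=0\big\}.$$
For potentials, $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and scalar product of $\dot H^1$. Thus $\|V\|=\|\nabla V\|_{L^2}$ and $\|A\|=\|\curl A\|_{L^2}$. The subspace $\cD=X\cap C_c^\infty$ is dense. With the standard Dirac and Pauli matrices $\al,\be,\si$ (see~\cite{Thaller}), let
$$W_u=V-\al\cdot A,\qquad D_{m,u}=\al\cdot p+m\be+W_u.$$
Put $\mu=\sqrt{m^2+\omega^2}$. The Kato-Seiler-Simon inequality~\cite[Thm.~4.1]{Simon} gives, in the Schatten class $\gS_q$ with $q>3$,
\begin{equation}\label{eq:KSS}
\big\|f\,(D_{m,0}+i\omega)^{-1}\big\|_{\gS_q}\le C_q\,\mu^{3/q-1}\|f\|_{L^q}.
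\end{equation}
In particular, by the Sobolev inequality,
\begin{equation}\label{eq:KSS6}
\big\|W_u(D_{m,0}+i\omega)^{-1}\big\|_{\gS_6}\le C\mu^{-1/2}\|u\|.
\end{equation}
Hence $D_{m,u}$ is self-adjoint on $H^1$, with a graph norm equivalent to the $H^1$ norm uniformly for $u$ in bounded sets. Its spectrum in $(-m,m)$ is discrete, and it is invertible if $C\|u\|<\sqrt m$.

Charge conjugation $\mathscr C$ and time reversal $\mathscr T$ are anti-unitary operators such that
\begin{equation}\label{eq:CT}
\mathscr CD_{m,u}\mathscr C^{-1}=-D_{m,-u},\qquad \mathscr TD_{m,(V,A)}\mathscr T^{-1}=D_{m,(V,-A)}.
\end{equation}

When $\tr_{\C^4}Q$ and $\tr_{\C^4}\al Q$ are locally trace-class, we denote their densities by $J[Q]=(\rho_Q,j_Q)$. We call $Q$ \emph{admissible} if moreover $J[Q]\in\dot H^{-1}$ and $\div j_Q=0$. Every self-adjoint operator on $\ker D_{m,u}$ is admissible, with densities in $L^1\cap L^3$. Time reversal preserves $\rho_Q$ and changes the sign of $j_Q$. For $h=(v,a)\in X$ we write
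$$\langle J,h\rangle=\int_{\R^3}(\rho v-j\cdot a),\qquad \Gamma(u,h)=(V,v)-(A,a).$$
This identifies the pairs $J=(\rho,j)\in\dot H^{-1}$ such that $\div j=0$ with the dual space $X^*$, and $4\pi\langle J,h\rangle=\Gamma(|x|^{-1}*J,h)$.

\subsection{The Pauli-Villars-regulated vacuum energy}

\subsubsection{Definition and known properties}
Throughout the paper,
$$0<m_0<m_1<m_2,\qquad c_0=1,\qquad c_2=\frac{m_1^2-m_0^2}{m_2^2-m_1^2},\qquad c_1=-1-c_2,$$
so that $\sum_jc_j=\sum_jc_jm_j^2=0$. It follows that $\sum_jc_jf(m_j^2)\ge0$ for every convex $f$. Since $c_2(m_2-m_1)\le m_1$, we also have
\begin{equation}\label{eq:ghost}
|c_1f(m_1)+c_2f(m_2)|\le|f(m_1)|+m_1\sup_{m\ge m_1}|f'(m)|.
\end{equation}

Let $\cH$ be the open set of $u\in X$ for which the three operators $D_{m_j,u}$ are invertible. If $u\in\cH$, then $W_hD_{m_j,u}^{-1}$ is compact, so $u+th\in\cH$ for all $t$ outside a locally finite set. In particular $\cH$ is dense. We set
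$$R_j=(D_{m_j,u}+i\omega)^{-1},\qquad R_j^0=(D_{m_j,0}+i\omega)^{-1},\qquad Q_u=\sum_{j=0}^2c_j\1_{(-\infty,0)}(D_{m_j,u}).$$
We use the following results of~\cite[Thms.~2.1 and~2.2, Sec.~4, Lem.~6.1]{GHLS}.

\smallskip\noindent\textbf{(F1)} The functional $\cF(u)=\frac12\tr\tr_{\C^4}\sum_jc_j(|D_{m_j,0}|-|D_{m_j,u}|)$ extends continuously from $\cD$ to $X$, and $\cF=\cF_2+\cF_4+\mathcal R_6$. Here
\begin{gather*}
\cF_2(u)=\frac1{8\pi}\int_{\R^3}M(k)\big(|\widehat{\curl A}|^2-|\widehat{\nabla V}|^2\big)\,dk,\\
M(k)=-\frac2\pi\sum_jc_j\int_0^1t(1-t)\log\big(m_j^2+t(1-t)|k|^2\big)\,dt,\\
\mathcal R_6(u)=\frac1{2\pi}\int_\R i\omega\sum_jc_j\tr R_j(W_uR_j^0)^6\,d\omega,
\end{gather*}
and $M$ is bounded. The term $\cF_4$ is a bounded quartic form on $X$, given on $\cD$ by $\frac1{2\pi}\int i\omega\sum_jc_j\tr R_j^0(W_uR_j^0)^4\,d\omega$. The analogous term of order five vanishes.

\smallskip\noindent\textbf{(F2)} On $\cH$, the densities $J[Q_u]$ are well defined, belong to $\dot H^{-1}$ and depend continuously on $u$ in $L^1_{\rm loc}$. The functional $\cF$ is smooth on $\cH$, and $d\cF(u)h=\langle J[Q_u],h\rangle$.

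\smallskip
By~\eqref{eq:CT}, $\cF$ is even in $V$ and in $A$ separately.

\subsubsection{Level crossings}
Outside $\cH$ the ground state of the sea is degenerate, because zero modes can be filled at no cost. As in~\cite{HLS}, we allow any filling compatible with the Pauli principle. A \emph{vacuum state in $u$} is an operator
\begin{equation}\label{eq:state}
Q=Q_u+\sum_{j=0}^2c_j\delta_j,\qquad 0\le\delta_j\le\1_{\{0\}}(D_{m_j,u}).
\end{equation}
We call it \emph{pure} if the $\delta_j$ are projectors.

\begin{theorem}[The vacuum energy at level crossings]\label{thm:reg}
\emph{(i)} Every vacuum state $Q$ is admissible. On bounded subsets of $X$, the densities $J[Q]$ are bounded in $X^*$ and $\cF$ is Lipschitz.

\emph{(ii)} Let $u_0\in X$ and $\Pi_j=\1_{\{0\}}(D_{m_j,u_0})$. Near $u_0$ we have
\begin{equation}\label{eq:normal}
\cF(u)=\widetilde\cF(u)+\sum_{j=0}^2c_j\min_{0\le n\le\Pi_j}\tr\big(nH_j(u)\big),
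\end{equation}
where $\widetilde\cF$ and $H_j$ are smooth, $H_j(u)$ is self-adjoint on the range of $\Pi_j$, and
$$d\widetilde\cF(u_0)=J[Q_{u_0}],\qquad H_j(u_0)=0,\qquad dH_j(u_0)h=\Pi_jW_h\Pi_j.$$
For every vacuum state $Q$ in such a $u$, there are minimizers $n_j$ in~\eqref{eq:normal} such that $J[Q]=d\widetilde\cF(u)+\sum_jc_j\tr(n_j\,dH_j(u))$. They are projectors if $Q$ is pure.

\emph{(iii)} If $u\in X$ and $w_n\rightharpoonup0$ in $X$, then $\cF(u+w_n)-\cF(w_n)\to\cF(u)$.
\end{theorem}

The last statement is a splitting of Brezis-Lieb type~\cite{BL}.

\subsubsection{Estimates uniform in the electron mass}
The bounds of~\cite{GHLS} on $\cF_4$ and $\mathcal R_6$ blow up as $m_0\to0$. The following one-sided bounds do not.

\begin{theorem}[Estimates up to the cut-off scale]\label{thm:bounds}
There are universal constants $C,\varrho_0>0$ with the following property. Let $0<\varrho\le\varrho_0$ and $\eps=C\varrho^{2/7}$. On the ball $\|u\|\le\varrho\sqrt{m_1}$,

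\emph{(i)} the function $V\mapsto\cF(V,A)-\eps\|V\|^2$ is concave for each $A$;

\emph{(ii)} we have $\cF(0,A)\ge-\eps\|A\|^2$.
\end{theorem}

\subsection{Solutions to the Maxwell equations in strong fields}

Let $(\rho_\ext,j_\ext)\in X^*$ and
$$u_\ext=(V_\ext,A_\ext)=e^2|x|^{-1}*(\rho_\ext,j_\ext),$$
so that $\|u_\ext\|=e\|\bm F_\ext\|_{L^2}$. The action~\eqref{eq:action}, multiplied by $8\pi e^2$, becomes
$$L(u)=\Gamma(u,u)-2\Gamma(u_\ext,u)-8\pi e^2\cF(u),$$
and the Maxwell equations~\eqref{eq:Maxwell} read
\begin{equation}\label{eq:SCF}
\boxed{u=u_\ext+e^2|x|^{-1}*J[Q],\qquad Q\text{ a vacuum state in }u.}
\end{equation}
Let $\mathcal B_R=\{u\in X:\|V\|\le R,\ \|A\|\le R\}$. We call $u_*=(V_*,A_*)\in\mathcal B_R$ a \emph{max-min point} if
\begin{equation}\label{eq:maxmin}
L(u_*)=\inf_{\|V\|\le R}L(V,A_*)=\sup_{\|A\|\le R}\ \inf_{\|V\|\le R}L(V,A).
\end{equation}
Every saddle point is a max-min point.

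\subsubsection{Existence}

\begin{theorem}[Nonlinear Maxwell equations in strong sources]\label{thm:main}
There is a universal constant $r_0>0$ such that the following holds for all $e>0$ and all masses $0<m_0<m_1<m_2$. Assume that
$$3\|u_\ext\|<R\le\frac{r_0}{(1+e)^7}\sqrt{m_1}.$$

\emph{(i)} The action $L$ has a max-min point in $\mathcal B_R$.

\emph{(ii)} Every max-min point satisfies $\|V_*\|\le3\|V_\ext\|$ and $\|A_*\|\le3\|u_\ext\|$. It solves~\eqref{eq:SCF} with
$$Q=\sum_{j=0}^2c_j\1_{(-\infty,0)}(D_{m_j,u_*})+\delta,\qquad0\le\delta\le\1_{\{0\}}(D_{m_0,u_*}).$$
\end{theorem}

We have not optimized the dependence on $e$. If the assumption of~\cite[Thm.~2.4]{GHLS} holds as well, the bounds in (ii) place $u_*$ in the set considered there. On that set $L$ is smooth and strictly convex-concave, so $u_*$ is the known solution and $\delta=0$.

\begin{proof}
We apply Theorem~\ref{thm:bounds} with $\varrho=2R/\sqrt{m_1}$. For $r_0$ small we have $8\pi e^2\eps\le1/3$, and $D_{m_1,u}$, $D_{m_2,u}$ are invertible when $\|u\|\le2R$.

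On $\mathcal B_R$, the function $V\mapsto\frac13\|V\|^2-8\pi e^2\cF(V,A)$ is convex and even, hence minimal at $V=0$. Together with Theorem~\ref{thm:bounds}~(ii), this gives
\begin{equation}\label{eq:geometry}
\begin{split}
L(V,A)-L(0,A)&\ge\tfrac23\|V\|^2-2\|V_\ext\|\|V\|,\\
L(0,A)&\le-\tfrac23\|A\|^2+2\|A_\ext\|\|A\|.
\end{split}
\end{equation}
Since $L-\frac23\|V\|^2$ is continuous and convex in $V$, the function $L(\cdot,A)$ has a unique minimizer $V(A)$ on the ball of radius $R$. By~\eqref{eq:geometry}, $\|V(A)\|\le3\|V_\ext\|$. The map $A\mapsto V(A)$ is continuous, because $L$ is Lipschitz on $\mathcal B_R$ and therefore
$$\tfrac23\|V(A')-V(A)\|^2\le L(V(A'),A)-L(V(A),A)\le C\|A'-A\|.$$

Let $G(A)=L(V(A),A)$. If $A+a_n\rightharpoonup A$ in the ball of radius $R$, then $\|a_n\|\le2R$. Theorems~\ref{thm:reg}~(iii) and~\ref{thm:bounds}~(ii) yield
$$L(V,A+a_n)=L(V,A)-\|a_n\|^2-8\pi e^2\cF(0,a_n)+o(1)\le L(V,A)+o(1).$$
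Thus $G$ is weakly upper semi-continuous and attains its maximum, which proves (i). For any maximizer $A_*$, \eqref{eq:geometry} gives
$$-\tfrac32\|V_\ext\|^2\le G(0)\le G(A_*)\le-\tfrac23\|A_*\|^2+2\|A_\ext\|\|A_*\|,$$
whence $\|A_*\|\le3\|u_\ext\|$. In particular $u_*$ is an interior point of $\mathcal B_R$.

We now use~\eqref{eq:normal} at $u_0=u_*$, where $\Pi_1=\Pi_2=0$. Near $u_*$ we have $L=\max_{0\le n\le\Pi_0}L_n$, where $L_n$ is obtained by replacing $\cF$ with $\widetilde\cF+\tr(nH_0)$. The set $\{dL_n(u_*)\}$ is compact and convex. Suppose that it does not contain $0$. Then there is $h=(v,a)$ such that $dL_n(u_*)h\ge2$ for all $n$. Hence $L(u+th)\ge L(u)+t$ for all $u$ near $u_*$ and all small $t>0$. Since $V_t=V(A_*+ta)$ tends to $V_*$, we obtain
$$G(A_*+ta)=L(V_t,A_*+ta)\ge L(V_t-tv,A_*)+t\ge G(A_*)+t,$$
a contradiction. So $dL_\delta(u_*)=0$ for some $0\le\delta\le\Pi_0$, and this is~\eqref{eq:SCF} with $Q=Q_{u_*}+\delta$.
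\end{proof}

\subsubsection{Optimality}

\begin{theorem}[The two thresholds]\label{thm:sharp}
There are a universal constant $K$ and a countable set $\mathcal E\subset(0,\infty)$ with the following property. Fix masses such that $m_j/m_l\notin\mathcal E$ for $j\ne l$.

\emph{(i)} Let $R\ge2K\sqrt{m_0}$. For all small enough $e$ there is a source with $j_\ext=0$ and $\|u_\ext\|\le K\sqrt{m_0}$ such that, in $\mathcal B_R$,
\begin{itemize}
\item equation~\eqref{eq:SCF} has no solution with a pure vacuum state;
\item $\sup_A\inf_VL<\inf_V\sup_AL$, so that there is no saddle point;
\item every max-min point has $A_*\ne0$, so that $(V_*,-A_*)$ is another one.
\end{itemize}

\emph{(ii)} Let $R\ge2K\sqrt{m_1}$. For all small enough $e$ there is a source with $\|u_\ext\|\le K\sqrt{m_1}$ such that no max-min point in $\mathcal B_R$ solves~\eqref{eq:SCF}, whatever the choice of $\delta_0,\delta_1,\delta_2$ in~\eqref{eq:state}.
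\end{theorem}

When $m_1/m_0$ is large, the sources in (i) are covered by Theorem~\ref{thm:main}. They are purely electrostatic, but the resulting vacuum carries a magnetic field. Spontaneous magnetization of a supercritical vacuum has been discussed in the Physics literature~\cite{Magn}. Statement (ii) shows that Theorem~\ref{thm:main} is false for large $r_0$.

Theorem~\ref{thm:reg} is proved in Section~\ref{sec:reg}, the two parts of Theorem~\ref{thm:bounds} in Sections~\ref{sec:el} and~\ref{sec:mag}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{The Pauli-Villars functional at level crossings}\label{sec:reg}

In this section the constants may depend on the masses.

\subsection{Products of resolvents}
Fix $u\in\cD\cap\cH$. A \emph{word of length $n$} is a product of $n$ resolvents, taken among the $R_j$ and $R_j^0$, and of bounded matrix-valued functions, at least one of which has compact support. We write $\langle x\rangle=\sqrt{1+|x|^2}$.

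\begin{lemma}[Trace norm of a word]\label{lem:words}
A word of length $n\ge4$ has trace norm $O(\langle\omega\rangle^{3-n})$. If all the resolvents in a word $Z_j$ of length $n$ equal $R_j^0$, and the functions do not depend on $j$, then $\sum_jc_jZ_j$ is a sum of words of length $n+1$.
\end{lemma}

\begin{proof}
Let $\eta=\exp(\gamma\langle x\rangle)$, and let $R=(D+i\omega)^{-1}$ be one of the resolvents. For $|a|\le n$ and $\gamma>0$ small, $R^{(a)}=\eta^aR\eta^{-a}$ is the inverse of $D+i\omega+ia\gamma\,\al\cdot\nabla\langle x\rangle$. It is therefore the product, in either order, of a free resolvent and of an operator bounded uniformly in $\omega$. By~\eqref{eq:KSS}, $\eta^{-1}R^{(a)}$ and $R^{(a)}\eta^{-1}$ are $O(\langle\omega\rangle^{-1})$ in norm and $O(\langle\omega\rangle^{-1/4})$ in $\gS_4$.

Write the compactly supported function as $\eta^{-l}f\eta^{l-n}$, where $f$ is bounded and $l$ is the number of resolvents on its left. Move the weights outwards, so that each resolvent is replaced by some $R^{(a)}$ and receives one factor $\eta^{-1}$. H\"older's inequality, with four factors in $\gS_4$, gives the bound. The second statement follows from $\sum_jc_j=0$ and $R_j^0-R_0^0=(m_0-m_j)R_j^0\be R_0^0$.
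\end{proof}

The bound is uniform under small perturbations $u+th$ with $h\in\cD$. The proof also applies to the resolvents $(\si\cdot(p-A)\pm i\mu)^{-1}$, with $\mu\ge m_0$ in place of $\langle\omega\rangle$.

\subsection{Proof of Theorem~\ref{thm:reg}}

\subsubsection*{The densities}
Let $0\le\theta<m_0$ and assume that $-\theta$ is not an eigenvalue of any $D_{m_j,u}$. Put $Q_u^\theta=\sum_jc_j\1_{(-\infty,-\theta)}(D_{m_j,u})$ and $z=\theta+i\omega$. Cauchy's formula and the resolvent expansion give $Q_u^\theta=P(u)+S^\theta(u)$, where
$$S^\theta(u)=-\frac1{2\pi}\sum_jc_j\int_\R(D_{m_j,u}+z)^{-1}\big(W_u(D_{m_j,0}+z)^{-1}\big)^6\,d\omega.$$
Here $P$ is a polynomial of degree five with values in the bounded operators. It contains only free resolvents, so a shift of contour shows that it is independent of $\theta$. By~\eqref{eq:KSS}, both $S^\theta(u)$ and $W_hS^\theta(u)$ depend smoothly on $u$ in $\gS_1$, uniformly for $\|h\|_{L^6}\le1$. Thus $J[S^\theta(u)]$ is smooth with values in $L^1\cap L^{6/5}\subset\dot H^{-1}$.

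For small $u$ we have $P(u)=Q_u-S^0(u)$. By (F2), $J[P(u)]$ is then well defined in $\dot H^{-1}$, continuous in $L^1_{\rm loc}$, and smooth and bounded as a linear form on $X$. Lagrange interpolation writes $P(u)$ as a linear combination of $P(t_0u),\dots,P(t_5u)$, with $t_l$ as small as we wish. These properties therefore hold on every bounded subset of $X$.

To see that the current of $Q_u^\theta$ is divergence-free, we may assume $u\in\cD$, by continuity in $L^1_{\rm loc}$. Let $\chi,\tilde\chi\in C_c^\infty$ with $\tilde\chi=1$ near the support of $\chi$, and $Z_t=\chi\exp(t\Delta)\tilde\chi$. The commutator $[D_{m_j,u},Z_t]$ is trace-class and independent of $j$. Its trace against any spectral projector of $D_{m_j,u}$ vanishes, hence so does its trace against $Q_u^\theta$. It is a combination of the matrices $1,\al_k$ with uniformly bounded scalar operators, localized in a fixed ball, and it converges strongly to $-i\al\cdot\nabla\chi$ as $t\to0$. So $\int j_{Q_u^\theta}\cdot\nabla\chi=0$. Since $Q_u=Q_u^\theta$ for small $\theta>0$, all vacuum states are admissible.

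\subsubsection*{The local formula}
Choose $0<\theta<m_0$ such that the $D_{m_j,u_0}$ have no non-zero eigenvalue in $[-\theta,\theta]$. Near $u_0$, the projector $\Pi_j(u)=\1_{(-\theta,\theta)}(D_{m_j,u})$ is smooth as an operator from $L^2$ to $H^1$. The operator $U_j=\Pi_j(u)(\Pi_j\Pi_j(u)\Pi_j)^{-1/2}$ maps the range of $\Pi_j$ isometrically onto that of $\Pi_j(u)$. Define $H_j=U_j^*D_{m_j,u}U_j$, so that
\begin{equation}\label{eq:dH}
dH_j(u)h=U_j^*W_hU_j+\big[H_j,U_j^*(dU_j\,h)\big].
\end{equation}
If $Q$ is given by~\eqref{eq:state}, then $n_j=U_j^*(\1_{(-\theta,0)}(D_{m_j,u})+\delta_j)U_j$ minimizes $\tr(nH_j)$ and commutes with $H_j$. By~\eqref{eq:dH},
$$J[Q]=J[Q_u^\theta]+\sum_jc_j\tr(n_j\,dH_j(u)).$$
Define the continuous function $\widetilde\cF$ by~\eqref{eq:normal}. This identity and (F2) show that $d\widetilde\cF(u)=J[Q_u^\theta]$ on $\cH$. A segment starting in $\cH$ has only finitely many points outside $\cH$. Integrating along such segments and using the density of $\cH$, we find that $d\widetilde\cF(u)=J[Q_u^\theta]$ in a whole neighborhood of $u_0$. This proves (ii).

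\subsubsection*{Bounds}
Let $u\in\cH$ stay in a bounded set, and let $K(\omega)=W_uR_j^0(\omega)$. We have to estimate $\int\tr W_hR_j(\omega)K(\omega)^6d\omega$. Write $W_hR_j(\omega)=W_hR_j(1)Y(\omega)$ with $Y(\omega)=(D_{m_j,u}+i)R_j(\omega)$, and note that $\|W_hR_j(1)\|\le C\|h\|$. For $|\omega|\ge1$ we use $\|Y(\omega)\|\le1$ and~\eqref{eq:KSS6}. For $|\omega|\le1$ we use
$$\|K(\omega)^6-K(0)^6\|_{\gS_1}\le C|\omega|,\qquad\|\omega Y(\omega)\|\le1,\qquad\Big\|\int_{-1}^1Y(\omega)\,d\omega\Big\|\le C.$$
Hence $d\cF$ is bounded on bounded subsets of $\cH$, and $\cF$ is Lipschitz on bounded subsets of $X$.

For any $u$ in such a set, $\dim\ker D_{m_j,u}\le\|K(0)\|_{\gS_6}^6$ and the normalized zero modes are bounded in $H^1$. So the $J[\delta_j]$ are bounded. By (ii), the one-sided derivative of $\cF$ at $u$ in a direction $h$ equals $\langle J[Q],h\rangle$ for some vacuum state $Q$. Therefore $J[Q_u]$ is bounded too, and (i) is proved.

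\subsubsection*{Splitting}
Statement (iii) is clear for $\cF_2$. For the bounded form $\cF_4$ we may assume that $u,w_n\in\cD$. The mixed terms are
$$\frac1{2\pi}\int_\R i\omega\sum_jc_j\tr R_j^0W_{u_1}R_j^0W_{u_2}R_j^0W_{u_3}R_j^0W_{u_4}R_j^0\,d\omega,$$
where both $u$ and $w_n$ occur among the $u_l$. Set $a_l=3$ for one index with $u_l=u$, and $a_l=-1$ otherwise. Since $\sum a_l=0$, we may replace each $u_l$ by $\eta^{a_l}u_l$, if we conjugate the resolvents as in Lemma~\ref{lem:words}. The sum over $j$ provides a sixth resolvent. By~\eqref{eq:KSS}, the integrand is at most $C\langle\omega\rangle^{-2}\prod_l\|\eta^{a_l}u_l\|_{L^4}$. The mixed terms thus tend to zero, because $\eta^{-1}w_n\to0$ in $L^4$ by Rellich's theorem.

For $\mathcal R_6$ we may fix $j$ and $\omega\ne0$, by~\eqref{eq:KSS6} and dominated convergence. Write $R_w=(D_{m_j,w}+i\omega)^{-1}$, $K=W_uR_j^0$ and $K_n=W_{w_n}R_j^0$. We have $W_{w_n}\psi\to0$ in $L^2$ for each $\psi\in H^1$. So $K_n$ and $K_n^*$ tend to zero strongly, while they are bounded in $\gS_6$. It follows that $KK_n\to0$ and $K_nK\to0$ in $\gS_3$, and then that $(K+K_n)^6-K^6-K_n^6\to0$ in $\gS_1$. Next, $R_{u+w_n}\to R_u$ strongly, so that $(R_{u+w_n}-R_u)K^6\to0$ in $\gS_1$. Finally, $(1+K_n)^{-1}=1-W_{w_n}R_{w_n}$ is uniformly bounded, whence
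$$(R_{u+w_n}-R_{w_n})K_n^6=-R_{u+w_n}\,KK_n^6\,(1+K_n)^{-1}\to0\quad\text{in }\gS_1.$$
These three limits give (iii).\qed

\section{Concavity in the electrostatic potential}\label{sec:el}

In this section and the next, $c$ and $C$ denote universal positive constants. We take $\|u\|\le\varrho\sqrt{m_1}$ with $\varrho$ small, and we set
\begin{equation}\label{eq:kappa}
\kappa=\varrho^{10/7}m_1,\qquad s=s(k)=\kappa+m_0+|k|.
\end{equation}
Then $\|u\|\kappa^{-1/2}\le\varrho^{2/7}=(\kappa/m_1)^{1/5}$. Both proofs end with the inequality
\begin{equation}\label{eq:absorb}
\Big(c\log\frac{m_1}s-C\Big)_+-C\Big(\frac\kappa s\Big)^{1/5}\ge-C'\varrho^{2/7},
\end{equation}
where $C'$ depends only on $c$ and $C$. Indeed, since $s\ge\kappa$, the left side is non-negative unless $s\ge m_1\exp(-2C/c)$.

\subsection{The second derivative}
Let $u\in\cD\cap\cH$, $v\in C_c^\infty(\R^3,\R)$ and $E=\al\cdot\nabla v$. For $R=(D_{m,u}+i\omega)^{-1}$ we have $[R,v]=iRER$. If $R^0$ is the free resolvent, then~\eqref{eq:KSS} with $q=4$ gives
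\begin{equation}\label{eq:RER}
RER=(1+R^0W_u)^{-1}R^0ER^0(1+W_uR^0)^{-1},\qquad\|R^0ER^0\|_{\gS_2}\le C\mu^{-1/2}\|v\|.
\end{equation}
We may therefore define
$$N_m(\omega,u)=-\tr[R,v]^2=\tr(RER)^2.$$

\begin{lemma}[Formula for the second derivative]\label{lem:Hess}
Let $\varphi(t)=\cF(V+tv,A)$. Then
$$-4\pi\varphi''(0)=\int_{\R^3}M|\widehat{\nabla v}|^2+\sum_jc_j\int_\R\big(N_{m_j}(\omega,u)-N_{m_j}(\omega,0)\big)\,d\omega.$$
\end{lemma}

\begin{proof}
For a quantity $Z$ depending on $u$, let $Z_{\ge n}$ be $Z$ minus its Taylor polynomial of degree $n-1$ at $u=0$. Thus $(R_j)_{\ge4}=R_j(W_uR_j^0)^4$, and (F1) gives
$$\cF(u)-\cF_2(u)=\frac1{2\pi}\int_\R i\omega\sum_jc_j\tr(R_j)_{\ge4}\,d\omega.$$
The second derivative of $(R_j)_{\ge4}$ in the direction $(v,0)$ is $2(R_jvR_jvR_j)_{\ge2}$. By the resolvent formula, $(R_j)_{\ge4}$ and its derivatives are sums of words of length five made of free resolvents, and of longer words. By Lemma~\ref{lem:words}, their sums over $j$ are $O(\langle\omega\rangle^{-3})$ in $\gS_1$. We may thus differentiate under the integral sign. The same bound holds for $\sum_jc_j(vR_j^3v)_{\ge2}$.

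We drop the index $j$. The part of order at least two of a product is obtained by substituting $R=R^0-R^0W_uR^0+R^0W_uRW_uR^0$ everywhere, and keeping the words which contain $W_u$ at least twice. For the products below, these words and their cyclic permutations are trace-class. Expanding the commutators, we get
$$2\tr(RvRvR)_{\ge2}=2\tr(vR^3v)_{\ge2}+\tr\big([R^2,v][R,v]\big)_{\ge2}.$$
The first term on the right does not contribute. Indeed $\int i\omega(x+i\omega)^{-3}d\omega=0$ for $x\ne0$, so $\int i\omega R^3d\omega$ vanishes on $\cH$, and so do its Taylor coefficients at $u=0$. The second term equals $-\frac i2\partial_\omega N_{\ge2}$, because $\partial_\omega R=-iR^2$. As $N_{\ge2}=O(\langle\omega\rangle^{-3})$, an integration by parts yields
$$-4\pi\varphi''(0)=\int_{\R^3}M|\widehat{\nabla v}|^2+\sum_jc_j\int_\R(N_{m_j})_{\ge2}\,d\omega.$$
By~\eqref{eq:CT}, $N_m(\omega,-u)=\overline{N_m(\omega,u)}=N_m(-\omega,u)$. The term of order one in $N_m$ is therefore odd in $\omega$. It is $O(\langle\omega\rangle^{-2})$, so its integral vanishes.
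\end{proof}

\subsection{The low energy part}
With $\mu=\sqrt{m^2+\omega^2}$ and $\Delta_t=\mu^2+t(1-t)|k|^2$, define
\begin{gather*}
I(\mu,k)=\frac1{(2\pi)^3}\int_{\R^3}\frac{dp}{(p^2+\mu^2)((p-k)^2+\mu^2)}=\frac1{8\pi}\int_0^1\frac{dt}{\sqrt{\Delta_t}}\le\frac C{\mu+|k|},\\
g_m(\omega,k)=\frac2\pi\int_0^1\frac{t(1-t)}{\sqrt{\Delta_t}}\,dt.
\end{gather*}
Note that $M(k)=\int_\R\sum_jc_jg_{m_j}(\omega,k)\,d\omega$.

\begin{lemma}[Energies below $\kappa$]\label{lem:low}
We have
$$\int_{-\kappa}^\kappa\big(N_{m_0}(\omega,u)-N_{m_0}(\omega,0)\big)\,d\omega\ge-\int_{\R^3}\Big(\int_{-\kappa}^\kappa g_{m_0}\,d\omega+C\frac\kappa s\Big)|\widehat{\nabla v}|^2\,dk.$$
\end{lemma}

\begin{proof}
We first claim that, for real $a,b\ne0$,
\begin{equation}\label{eq:scalar}
\int_{-\kappa}^\kappa\frac{d\omega}{(a+i\omega)^2(b+i\omega)^2}\ge-\frac{C\kappa}{(a^2+\kappa^2)(b^2+\kappa^2)}.
\end{equation}
The integral is real. By scaling and symmetry we take $\kappa=1$ and $|a|\le|b|$. If $|a|\ge1/2$, it is at most $2(ab)^{-2}$ in modulus. If $|a|<1/2$ and $|b|>2$, we replace $[-1,1]$ by the unit half-circle which does not enclose the pole $ia$, and we get the bound $Cb^{-2}$. If $|b|\le2$, we use that the integral over $|\omega|>1$ is at most $2/3$ in modulus, whereas the integral over $\R$ is non-negative. Indeed, by residues, the latter equals $4\pi|a-b|^{-3}$ if $ab<0$, and $0$ otherwise. This proves~\eqref{eq:scalar}.

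Let $D=D_{m_0,u}$ and $Y=|R(\kappa)|E|R(\kappa)|\in\gS_2$. Left and right multiplication by $D$ are commuting self-adjoint operators on $\gS_2$. If $\lambda$ is their joint spectral measure for the vector $Y=Y^*$, then
$$N_{m_0}(\omega,u)=\iint\frac{(a^2+\kappa^2)(b^2+\kappa^2)}{(a+i\omega)^2(b+i\omega)^2}\,d\lambda(a,b).$$
Since $\|W_uR^0(\pm\kappa)\|\le1/2$, formula~\eqref{eq:RER} shows that the mass of $\lambda$ is
$$\|R(\kappa)ER(\kappa)\|_{\gS_2}^2\le16\|R^0(\kappa)ER^0(\kappa)\|_{\gS_2}^2=64\int_{\R^3}I\Big(\sqrt{m_0^2+\kappa^2},k\Big)|\widehat{\nabla v}|^2.$$
With~\eqref{eq:scalar}, this gives
\begin{equation}\label{eq:lowu}
\int_{-\kappa}^\kappa N_{m_0}(\omega,u)\,d\omega\ge-C\int_{\R^3}\frac\kappa s|\widehat{\nabla v}|^2.
\end{equation}

The free term can be computed. The symbol of $R^0$ is $r(p)=(\al\cdot p+m\be-i\omega)G_p$, with $G_p=(p^2+\mu^2)^{-1}$, and
$$\tr_{\C^4}\big(r(p)-r(q)\big)^2=4|p-q|^2G_pG_q-8\omega^2(G_p-G_q)^2.$$
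Therefore
$$N_m(\omega,0)=\int_{\R^3}\Big(4I(\mu,k)-16\omega^2\,\frac{I(\mu,0)-I(\mu,k)}{|k|^2}\Big)|\widehat{\nabla v}|^2.$$
Let $f=4I-g_m=\frac1{2\pi}\int_0^1(1-2t)^2\Delta_t^{-1/2}dt$. An integration by parts in $t$ gives
$$\partial_\omega f=\frac\omega{\pi|k|^2}\int_0^1(1-2t)\,\partial_t\Delta_t^{-1/2}\,dt=-16\omega\,\frac{I(\mu,0)-I(\mu,k)}{|k|^2}.$$
So the multiplier in $N_m(\omega,0)$ is $g_m+\partial_\omega(\omega f)$. For $m=m_0$, the last term has an integral over $[-\kappa,\kappa]$ which is at most $C\kappa/s$. Combining this with~\eqref{eq:lowu} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}~(i)}
When $\mu\ge\kappa$, the inverses in~\eqref{eq:RER} differ from the identity by $O(\|u\|\mu^{-1/2})$. Since $\partial_mR^0=-R^0\be R^0$, a derivative in $m$ adds a factor $\mu^{-1}$ to the bounds on $W_uR^0$, $R^0W_u$ and $R^0ER^0$. Hence
$$\big|\partial_m^l\big(N_m(\omega,u)-N_m(\omega,0)\big)\big|\le C\mu^{-3/2-l}\|u\|\|v\|^2,\qquad l=0,1.$$
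We use this for $j=0$ and $|\omega|\ge\kappa$ and, through~\eqref{eq:ghost}, for $j=1,2$ and all $\omega$. These contributions to Lemma~\ref{lem:Hess} are at most $C\varrho^{2/7}\|v\|^2$ in modulus. By Lemma~\ref{lem:low},
$$-4\pi\varphi''(0)\ge\int_{\R^3}\Big(M_\kappa-C\frac\kappa s\Big)|\widehat{\nabla v}|^2-C\varrho^{2/7}\|v\|^2,$$
where
$$M_\kappa=\int_{|\omega|>\kappa}\sum_{j=0}^2c_jg_{m_j}\,d\omega+\int_{|\omega|<\kappa}\sum_{j=1}^2c_jg_{m_j}\,d\omega.$$
By~\eqref{eq:ghost}, the second integrand is at most $C/m_1$ in modulus. The first one is non-negative, as $g_m$ is convex in $m^2$. It is also at least $c(|\omega|+m_0+|k|)^{-1}-C/m_1$. Integrating this bound over $[\kappa,m_1]$, we get
$$M_\kappa\ge\Big(c\log\frac{m_1}s-C\Big)_+-C\frac\kappa{m_1}.$$
In view of~\eqref{eq:absorb}, we have shown that $\varphi''(0)\le2\eps\|v\|^2$ with $\eps=C\varrho^{2/7}$.

Consider now a segment $(V+tv,A)$ in the ball, with $u\in\cD\cap\cH$ and $v\in C_c^\infty$. The bound $\varphi''(t)\le2\eps\|v\|^2$ holds except at finitely many $t$. At these points only $D_{m_0}$ has a kernel, because $\varrho$ is small. Since $c_0>0$, formula~\eqref{eq:normal} shows that the right derivative of $\varphi$ there does not exceed the left derivative. So $\varphi(t)-\eps\|V+tv\|^2$ is concave. The general case follows by density and continuity.\qed

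\section{Lower bound on the magnetic energy}\label{sec:mag}

By continuity it suffices to treat $(0,A)\in\cD$. Let $B=\curl A$, let $P_A=(\si\cdot(p-A))^2$ be the Pauli operator on $L^2(\R^3,\C^2)$, and define
$$T(A)=\tr\big((P_A+1)^{-2}-(P_0+1)^{-2}\big),\qquad A_\mu(x)=\mu^{-1}A(x/\mu).$$

\subsection{Decomposition into scales}
We have $|D_{m,(0,A)}|=\sqrt{P_A+m^2}\otimes1_{\C^2}$. From $\int_0^\Lambda\omega^4(a+\omega^2)^{-2}d\omega=\Lambda-\frac{3\pi}4\sqrt a+o(1)$ we deduce, for $\lambda\ge0$,
$$-\sum_jc_j\sqrt{\lambda+m_j^2}=\int_0^\infty\frac{\mu^4\,\nu(\mu)}{(\lambda+\mu^2)^2}\,d\mu,\qquad\nu(\mu)=\frac4{3\pi}\sum_jc_j\Big(1-\frac{m_j^2}{\mu^2}\Big)_+^{3/2}.$$
The function $t\mapsto(1-t)_+^{3/2}$ is convex and non-increasing. Hence
\begin{equation}\label{eq:nu}
0\le\nu\le\frac4{3\pi},\qquad\nu=0\text{ on }[0,m_0],\qquad\nu(\mu)\ge c\text{ if }2m_0\le\mu\le m_1.
\end{equation}
Moreover $\nu=O(\mu^{-4})$ at infinity. The operator $(P_A+\mu^2)^{-2}-(P_0+\mu^2)^{-2}$ is a sum of words of length five, so it is $O(\mu^{-2})$ in $\gS_1$ by Lemma~\ref{lem:words}. We can take the trace under the integral sign and rescale, which gives
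\begin{equation}\label{eq:scales}
\cF(0,A)=\int_0^\infty T(A_\mu)\,\nu(\mu)\,d\mu.
\end{equation}

\subsection{Estimates at unit scale}
In the next lemma, $A$ is any smooth real vector field of at most linear growth. Recall that $\si\cdot(p-A)$ and its square are then essentially self-adjoint on $C_c^\infty$~\cite{Chernoff}. We set
$$\tau_A(x)=\tr_{\C^2}(P_A+1)^{-2}(x,x)\ge0,\qquad w(y)=\exp(-\langle y\rangle/10),\qquad\|A\|_*=\|wA\|_{L^5}.$$
The function $\tau_0$ is constant.

\begin{lemma}[Pointwise expansion]\label{lem:point}
There is a quadratic form $q$ such that
\begin{equation}\label{eq:point}
|\tau_A(0)-\tau_0-q(A)|\le C\|A\|_*^3\quad\text{when }\|A\|_*\le1.
\end{equation}
For every $A$ and every affine vector field $\ell$, we have
\begin{equation}\label{eq:affine}
\tau_A(0)-\tau_0\ge-C\|A-\ell\|_*^2-C\min\{1,|\nabla\ell|^3\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_A=(\si\cdot(p-A)+i)^{-1}$ and $Z=(\si\cdot A)S_0$. Then $\tau_A(0)=\sum_\xi\|S_A^2\delta_\xi\|_{L^2}^2$, where $\xi$ runs through an orthonormal basis of $\C^2$ and $\delta_\xi$ is $\xi$ times the Dirac mass at the origin. We use the expansion
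\begin{equation}\label{eq:expand}
S_A^2\delta_\xi=\sum_{a+b\le3}S_0Z^aS_0Z^b\delta_\xi+\sum_{a+b=3}S_AZ^{a+1}S_0Z^b\delta_\xi+S_A^2Z^4\delta_\xi.
\end{equation}
The kernel of $S_0$ is bounded by $C|y|^{-2}\langle y\rangle\exp(-|y|)$. Even after multiplication by $w^{-5}$, it lies in $L^r$ for $1\le r<3/2$. Consider the spaces $w^nL^{1/\gamma}$ with $0\le n\le5$. By Young's inequality, $S_0$ preserves $n$ and lowers $\gamma$ by any amount in $[0,1/3)$. Multiplication by $A$ lowers $n$ by one and raises $\gamma$ by $1/5$. Since $1/5+1/8<1/3$, the operator $Z$ lowers $n$ by one and $\gamma$ by $1/8$, with norm at most $C\|A\|_*$.

We start from $\delta_\xi$, which counts as $n=5$, $\gamma=1$. Four factors $Z$ bring it into $L^2$. Hence the last two terms in~\eqref{eq:expand} are $O(\|A\|_*^4)$ in $L^2$. In the first sum, the two factors $S_0$ supply the missing gain, which is at most $1/2$. So its terms are $O(\|A\|_*^{a+b})$ in $L^2$. This also justifies~\eqref{eq:expand}: both sides are $L^2$ solutions to $(\si\cdot(p-A)+i)^2\psi=\delta_\xi$, and essential self-adjointness gives uniqueness.

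Taking the squared norm, we obtain an expansion of $\tau_A(0)$ to second order, with a quadratic term $q$ bounded in the norm $\|\cdot\|_*$. The linear term vanishes, since $\tau_{-A}=\tau_A$ by time reversal. This proves~\eqref{eq:point}.

By gauge invariance of $\tau_A$, the form $q$ is unchanged when we add to $A$ the gradient of a polynomial of degree at most two. Up to such a gradient, $\ell$ equals $\ell_b=\frac12b\times y$ with $b=\curl\ell$. The Landau levels give
$$\tau_{\ell_b}(0)=2\int_0^\infty\frac{t|b|\coth(t|b|)}{(4\pi t)^{3/2}}\,t\exp(-t)\,dt,$$
so that $q(\ell_b)=|b|^2/(16\pi)$. Putting $d=\|A-\ell\|_*$, we conclude that
$$q(A)=q\big(\ell_b+(A-\ell)\big)\ge\frac{|b|^2}{16\pi}-C|b|d-Cd^2\ge-Cd^2.$$
To prove~\eqref{eq:affine}, we may subtract $\ell(0)$ from $A$ and $\ell$. Then $\|A\|_*\le d+C|\nabla\ell|$. If $\|A\|_*\le1$, the bound follows from~\eqref{eq:point} and the last inequality. Otherwise $d+|\nabla\ell|\ge c$, and it follows from $\tau_A\ge0$.
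\end{proof}

Fix a radial $\phi\in C_c^\infty(\R^3)$, supported in the unit ball and equal to one near the origin.

\begin{lemma}[Two lower bounds on $T$]\label{lem:T}
For every $(0,A)\in\cD$,
\begin{equation}\label{eq:Tlarge}
T(A)\ge-C\int_{\R^3}\min\{|k|^2,|k|^{-1/5}\}|\widehat B|^2\,dk-C\int_{\R^3}\min\{1,|\phi(p)\nabla A|^3\}\,dx.
\end{equation}
If $\|A\|\le c$, then
\begin{equation}\label{eq:Tsmall}
T(A)\ge\int_{\R^3}\Xi|\widehat B|^2-C\|A\|^3,\qquad\Xi(k)=\frac3{8\pi}\int_0^1\frac{t(1-t)\,dt}{(1+t(1-t)|k|^2)^{5/2}}.
\end{equation}
\end{lemma}

\begin{proof}
We have $T(A)=\int(\tau_A(x)-\tau_0)\,dx$. Let $\ell_x(y)=(\phi(p)A)(x)+y\cdot\nabla(\phi(p)A)(x)$ and $d(x)=\|A(x+\cdot)-\ell_x\|_*$. The embedding $H^{9/10}\subset L^5$ and Plancherel's theorem in $x$ give
\begin{align*}
\int_{\R^3}d(x)^2dx&\le C\int_{\R^3}|\widehat A(k)|^2\,\big\|w(y)\big(\exp(ik\cdot y)-\phi(k)(1+ik\cdot y)\big)\big\|_{H_y^{9/10}}^2\,dk\\
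&\le C\int_{\R^3}\min\{|k|^4,|k|^{9/5}\}|\widehat A(k)|^2\,dk.
\end{align*}
Integrating~\eqref{eq:affine} over $x$, we get~\eqref{eq:Tlarge}.

Next, let $d_0(x)=\|A(x+\cdot)-\ell_x(0)\|_*$. We have $d_0\le C\|A\|_{L^6}$ and $d_0\le d+C|\phi(p)\nabla A|$, whence $\int d_0^3\le C\|A\|^3$. For $\|A\|\le c$, \eqref{eq:point} then shows that $|T(A)-T_2(A)|\le C\|A\|^3$, where $T_2$ is the term of order two in $T$.

It remains to compute $T_2$. Write $P_A=p^2-Y+|A|^2$ with $Y=2A\cdot p+\si\cdot B$, and let $G=(p^2+1)^{-1}$. Then
$$T_2=-2\tr|A|^2G^3+\tr\big(G^2YGYG+GYG^2YG+GYGYG^2\big).$$
We use the identity $a^{-3}b^{-1}+a^{-2}b^{-2}+a^{-1}b^{-3}=3\int_0^1(ta+(1-t)b)^{-4}dt$ and $k\cdot\widehat A(k)=0$. With $\Delta_t=1+t(1-t)|k|^2$, this gives
\begin{align*}
T_2&=\frac1{(2\pi)^3}\iint\Big(-\frac{4|\widehat A(k)|^2}{(p^2+1)^3}+6\int_0^1\frac{4|p\cdot\widehat A(k)|^2+|\widehat B(k)|^2}{(p^2+\Delta_t)^4}\,dt\Big)dp\,dk\\
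&=\int_{\R^3}\int_0^1\Big(\frac{\Delta_t^{-3/2}-1}{8\pi}|\widehat A|^2+\frac{3\Delta_t^{-5/2}}{32\pi}|\widehat B|^2\Big)dt\,dk.
\end{align*}
Since $\int_0^1(\Delta_t^{-3/2}-1)\,dt=-\frac34|k|^2\int_0^1(1-2t)^2\Delta_t^{-5/2}dt$, we find $T_2=\int\Xi|\widehat B|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}~(ii)}
We split~\eqref{eq:scales} at $\mu=\kappa$, with $\kappa$ and $s$ as in~\eqref{eq:kappa}. For $\mu\ge\kappa$ we have $\|A_\mu\|=\mu^{-1/2}\|A\|\le\varrho^{2/7}$, so~\eqref{eq:Tsmall} applies. By~\eqref{eq:nu}, $\nu(\mu)\Xi(k/\mu)$ is non-negative, and at least $c$ when $2s\le\mu\le m_1$. Hence
\begin{equation}\label{eq:high}
\begin{split}
\int_\kappa^\infty T(A_\mu)\,\nu\,d\mu&\ge\int_{\R^3}\Big(\int_\kappa^\infty\nu(\mu)\,\Xi(k/\mu)\frac{d\mu}\mu\Big)|\widehat B|^2-C\frac{\|A\|^3}{\sqrt\kappa}\\
&\ge c\int_{\R^3}\Big(\log\frac{m_1}{2s}\Big)_+|\widehat B|^2-C\varrho^{2/7}\|A\|^2.
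\end{split}
\end{equation}

For $\mu\le\kappa$, the function $|\phi(p/\mu)\nabla A|$ is bounded by a constant times the Hardy-Littlewood maximal function $f$ of $\1_{\{|p|\le\kappa\}}\nabla A$. After rescaling, \eqref{eq:Tlarge} gives
$$T(A_\mu)\ge-\frac C\mu\int_{\R^3}\min\Big\{\frac{|k|^2}{\mu^2},\frac{\mu^{1/5}}{|k|^{1/5}}\Big\}|\widehat B|^2\,dk-C\int_{\R^3}\min\Big\{\mu^3,\frac{f^3}{\mu^3}\Big\}\,dx.$$
We have $\int_0^\infty\min\{\mu^3,f^3\mu^{-3}\}\,d\mu=\frac34f^2$, and $\int f^2\le C\int_{|k|\le\kappa}|\widehat B|^2$ by the maximal inequality. Integration over $0\le\mu\le\kappa$ therefore gives the lower bound $-C\int\min\{1,(\kappa/|k|)^{1/5}\}|\widehat B|^2$. If $\kappa\le m_0$, this range does not contribute at all, by~\eqref{eq:nu}. In both cases
$$\int_0^\kappa T(A_\mu)\,\nu\,d\mu\ge-C\int_{\R^3}\Big(\frac\kappa s\Big)^{1/5}|\widehat B|^2.$$
Adding~\eqref{eq:high} and using~\eqref{eq:absorb}, we obtain $\cF(0,A)\ge-C\varrho^{2/7}\|A\|^2$.\qed

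\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We place the source at a level crossing of the species $l=0$ for (i), and of the species $l=1$ for (ii). As $e\to0$, the problem reduces to a finite-dimensional one for the occupation of the zero modes.

\subsection{Zero modes which carry a current}

\begin{lemma}\label{lem:modes}
There exist $u^{(0)}=(V^{(0)},0)$ and $u^{(1)}$ in $X$ with the following properties. The kernel of $D_{1,u^{(0)}}$ contains a vector with non-zero current. The projector onto the kernel of $D_{1,u^{(1)}}$ has non-zero current.
\end{lemma}

\begin{proof}
Let $\chi=\exp(-|x|^2)$. For a divergence-free $a\in C_c^\infty$ and small $t$, the operator $Y(t)=\chi D_{1,(0,ta)}^{-1}\chi$ is compact, self-adjoint, injective and analytic in $t$. For $\zeta\ne0$, the map $y\mapsto\psi=D_{1,(0,ta)}^{-1}\chi y$ is a bijection from $\ker(Y(t)-\zeta)$ onto $\ker D_{1,(-\chi^2/\zeta,ta)}$, and
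\begin{equation}\label{eq:slope}
\langle y,Y'(t)y\rangle=\int_{\R^3}j_\psi\cdot a,\qquad j_\psi=\psi^*\al\psi.
\end{equation}

Let $r=|x|$ and $\xi=(1,0)$. The spinors $\psi=(f(r)\xi,\,ig(r)(\si\cdot x/r)\xi)$ form an invariant subspace for $Y(0)$, on which it has an eigenvalue $\zeta_0\ne0$. With $V^{(0)}=-\chi^2/\zeta_0$, the corresponding zero mode solves
$$f'=(V^{(0)}-1)g,\qquad g'+2g/r=-(V^{(0)}+1)f.$$
We may take $f$ and $g$ real. They are analytic on $(0,\infty)$ and neither vanishes identically. So $j_\psi=2fg\,(0,0,1)\times x/r$ is not zero.

Choose $a$ with $\int j_\psi\cdot a\ne0$. By~\eqref{eq:slope} and analytic perturbation theory~\cite{Kato}, one of the eigenvalue branches $\zeta(t)$ issued from $\zeta_0$ has $\zeta'(0)\ne0$. For small $t\ne0$, the only branches taking the value $\zeta(t)$ at $t$ are those which coincide with $\zeta$. The compression of $Y'(t)$ to this eigenspace is then the scalar $\zeta'(t)\ne0$. By~\eqref{eq:slope}, $\int j_\psi\cdot a$ has the same strict sign for all non-trivial zero modes associated with $u^{(1)}=(-\chi^2/\zeta(t),ta)$.
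\end{proof}

Let $\mathcal E$ be the set of $m>0$ for which $D_{m,u^{(0)}}$ or $D_{m,u^{(1)}}$ has a kernel. It is countable, by~\eqref{eq:KSS6} and the analytic Fredholm theorem. We take $K=1+\max_l\|u^{(l)}\|$ and $u_0(x)=m_lu^{(l)}(m_lx)$. Then $\|u_0\|\le(K-1)\sqrt{m_l}$, and $D_{m_j,u_0}$ has a kernel only for $j=l$. We denote by $\Pi$ the projector onto this kernel.

\subsection{The limit of small charge}
From now on, constants may depend on $R$ and on the masses. For a self-adjoint operator $n$ on the range of $\Pi$, let
$$U_n=(V_n,A_n)=|x|^{-1}*J[n],\qquad\text{so that}\quad4\pi\tr(nW_h)=\Gamma(U_n,h).$$
Fix $0<\vartheta\le1/2$, put $n_0=\vartheta\Pi$ and $J_0=J[Q_{u_0}+c_ln_0]$, and choose the source
$$u_\ext=u_0-e^2|x|^{-1}*J_0.$$
For small $e$ we have $\|u_\ext\|\le K\sqrt{m_l}$. Define $\ell_e(h)=e^{-4}(L(u_0+e^2h)-L(u_0))$, that is,
$$\ell_e(h)=\Gamma(h,h)+8\pi\langle J_0,h\rangle-8\pi\,\frac{\cF(u_0+e^2h)-\cF(u_0)}{e^2}.$$
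By Theorem~\ref{thm:reg}~(ii), $\ell_e$ converges uniformly on bounded sets to
\begin{equation}\label{eq:model}
\ell(h)=\Gamma(h,h)-2c_l\min_{0\le n\le\Pi}\Gamma(U_{n-n_0},h).
\end{equation}
We need two facts.

\smallskip\noindent(a) \emph{The sup-inf and inf-sup values of $\ell_e$ on $e^{-2}(\mathcal B_R-u_0)$ converge to those of $\ell$ on $X$.} Indeed, by Theorem~\ref{thm:reg}~(i), $\ell_e(h)-\Gamma(h,h)$ has a Lipschitz constant $C_0$ on this set which is independent of $e$. So $\ell_e(v,a)>\ell_e(0,a)$ if $\|v\|>C_0$, and $\ell_e(v,a)<\ell_e(v,0)$ if $\|a\|>C_0$. The same holds for $\ell$. All these values can thus be computed on $\mathcal B_{C_0}$.

\smallskip\noindent(b) \emph{Suppose that $u_0+e^2h_e\in\mathcal B_R$ solves~\eqref{eq:SCF} along a sequence $e\to0$. Then a subsequence of $h_e$ converges in $X$ to $h=c_lU_{n-n_0}$, where $n$ attains the minimum in~\eqref{eq:model}. If the vacuum states are pure, $n$ is a projector.} Indeed, $h_e=|x|^{-1}*(J[Q]-J_0)$ is bounded, by Theorem~\ref{thm:reg}~(i). So Theorem~\ref{thm:reg}~(ii) applies and provides minimizers $n_e$ for $H_l(u_0+e^2h_e)$. Along a subsequence, $n_e\to n$. Then $J[Q]\to J[Q_{u_0}+c_ln]$ in $X^*$, and $e^{-2}H_l(u_0+e^2h_e)\to\Pi W_h\Pi$.

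\subsection{The crossing of the electron}
Let $l=0$. The operators $Q_{u_0}$ and $\Pi$ commute with $\mathscr T$, so $A_\Pi=0$ and $j_\ext=0$. For $n\ge0$ we have $|j_n|\le\rho_n$. We also have $\int j_n=0$, since $j_n$ is integrable and divergence-free. The function $\rho_n(x)\rho_n(y)-j_n(x)\cdot j_n(y)$ is therefore non-negative, with integral $(\tr n)^2$. By compactness and homogeneity,
\begin{equation}\label{eq:timelike}
\Gamma(U_n,U_n)=4\pi\iint\frac{\rho_n(x)\rho_n(y)-j_n(x)\cdot j_n(y)}{|x-y|}\,dx\,dy\ge c(\tr n)^2.
\end{equation}
The constants here and below do not depend on $\vartheta$, which we take small.

Suppose that there are solutions with pure states along a sequence $e\to0$. By (b), some projector $n$ minimizes $n'\mapsto\Gamma(U_{n'},U_{n-n_0})$. If $n=0$, comparison with $n'=\Pi$ gives $\Gamma(U_\Pi,U_\Pi)\le0$. If $n\ne0$, then $\tr n\ge1$, and comparison with $n'=0$ gives $\Gamma(U_n,U_n)\le C\vartheta$. Both contradict~\eqref{eq:timelike}.

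Next, we write
$$\ell(v,a)=\max_{0\le n\le\Pi}\big\{\|v\|^2-2(V_{n-n_0},v)-\|a\|^2+2(A_n,a)\big\}.$$
The expression in braces is convex and coercive in $v$, and affine in $n$. The minimax theorem and~\eqref{eq:timelike} give
\begin{equation}\label{eq:supinf}
\sup_a\inf_v\ell=\max_n\big(\|A_n\|^2-\|V_{n-n_0}\|^2\big)\le\max_n\big(C\vartheta\tr n-c(\tr n)^2\big)\le C\vartheta^2.
\end{equation}
Let $\psi_1,\dots,\psi_d$ be an orthonormal basis of the kernel with $j_{\psi_1}\ne0$, and $n_i=|\psi_i\rangle\langle\psi_i|$. We have
$$\sup_a\ell(v,a)=\max_n\big\{\|v\|^2-2(V_{n-n_0},v)+\|A_n\|^2\big\}.$$
Average over $n=n_1,\dots,n_d$, each with weight $\vartheta$, and over $n=0$ with weight $1-d\vartheta$. The linear term disappears, and $\inf_v\sup_a\ell\ge\vartheta\|A_{n_1}\|^2$. For small $\vartheta$ this exceeds~\eqref{eq:supinf}. By (a), the same strict inequality holds for $L$ when $e$ is small.

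Finally, the choice $n=\vartheta(\Pi+n_1-\mathscr Tn_1\mathscr T^{-1})$ gives $V_{n-n_0}=0$ and $A_n=2\vartheta A_{n_1}$. So the value~\eqref{eq:supinf} is positive, whereas $\inf_v\ell_e(v,0)\le0$. By (a), no max-min point has $A_*=0$ when $e$ is small. As $L$ is even in $A$, this proves (i).

\subsection{The crossing of the first fictitious species}
Let $l=1$ and $\vartheta=1/2$. Put $\bar n=|c_1|\Pi/2$ and $\mathcal N=\{n:-\bar n\le n\le\bar n\}$. Since $c_1<0$, formula~\eqref{eq:model} becomes
$$\ell(v,a)=\min_{n\in\mathcal N}\big\{\|v-V_n\|^2-\|V_n\|^2+2(A_n,a)\big\}-\|a\|^2.$$
For $n\in\mathcal N$ we have $|\rho_n|\le\rho_{\bar n}$. The Coulomb kernel being positive, $\|V_n\|\le\|V_{\bar n}\|$, with equality only if $\rho_n=\pm\rho_{\bar n}$. In that case $\tr n=\pm\tr\bar n$, that is, $n=\pm\bar n$. Hence the minimum of $\ell(\cdot,0)$ is $-\|V_{\bar n}\|^2$, and it is attained only at $\pm V_{\bar n}$. Choosing $n=\pm\bar n$ with the appropriate sign, we also find $\inf_v\ell(v,a)\le-\|V_{\bar n}\|^2-\|a\|^2$. So the only max-min points of $\ell$ are $(\pm V_{\bar n},0)$.

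Suppose that max-min points $u_0+e^2h_e$ of $L$ solve~\eqref{eq:SCF} along a sequence $e\to0$. By (b), a subsequence of $h_e$ converges to $U_n$ for some $n\in\mathcal N$. By (a) and the locally uniform convergence of $\ell_e$, the limit is a max-min point of $\ell$. Thus $V_n=\pm V_{\bar n}$ and $A_n=0$. The first equality forces $n=\pm\bar n$. The second one then says that $\Pi$ has no current, contrary to Lemma~\ref{lem:modes}. This proves (ii).\qed

\end{document}
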